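\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[An h-principle for the number of Reeb chords]{An h-principle for the number of Reeb chords of Legendrians with non-trivial characteristic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$. We prove that every closed, connected, orientable Legendrian submanifold of $\C^n\times\R$ can be re-embedded, with the same classical invariants, so that its Legendrian contact homology is non-zero and it has at most $\max\{|\tb|,4n\}+C$ Reeb chords. Here $C$ is a universal constant. If the signed count of chords is sufficiently negative, then the topological minimum $|\tb|$ is attained exactly. Thus the h-principle of Ekholm, Eliashberg, Murphy and Smith persists, up to an error depending only on the dimension, among Legendrians whose characteristic algebra is non-trivial. The main step is a cancellation theorem for arbitrary Legendrians: after connected sum with one fixed non-loose sphere, Reeb chords of equal length can be merged by a Legendrian isotopy.
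\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric background}
We give $\C^n\times\R=J^1\R^n$ the contact form $dz-\lambda$, where $\lambda=\sum y_i\,dx_i$. The \emph{Lagrangian projection} $\Pi_L$ forgets $z$, and the \emph{front projection} forgets $y$. A \emph{Reeb chord} of a Legendrian submanifold $\Lambda$ is a segment parallel to the $z$--axis with both ends on $\Lambda$. Its \emph{length} is the difference between the values of $z$ at its ends. We call $\Lambda$ \emph{chord-generic} if the only multiple points of $\Pi_L(\Lambda)$ are transverse double points. We write $\MQ(\Lambda)$ for the set of Reeb chords and $d(\Lambda)$ for the number of \emph{distinct lengths} among them. Apart from local models, our Legendrians are closed, oriented and chord-generic. They need not be connected.

Suppose that a chord $c$ joins two sheets $z=h_-$ and $z=h_+$ of the front, with $h_-<h_+$ and Maslov potentials $\mu_\pm$. Its degree is
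\begin{equation}\label{eq:degree}
|c|=\mu_+-\mu_-+\operatorname{index}_c(h_+-h_-)-1 .
\end{equation}
The parity of $|c|$ depends only on the orientation of $\Lambda$. Let $\sigma(\Lambda)$ be the number of even chords minus the number of odd chords. By \cite[Propositions 3.2 and 3.3]{EES1}, the Thurston--Bennequin number is $\tb(\Lambda)=(-1)^{(n-1)(n-2)/2}\sigma(\Lambda)$, and $\sigma(\Lambda)=\frac12\chi(\Lambda)$ if $n$ is even. In particular
\begin{equation}\label{eq:top}
|\MQ(\Lambda)|\ge|\tb(\Lambda)|.
\end{equation}

The other classical invariant is the \emph{rotation class}, the homotopy class of the trivialization $T\Lambda\otimes\C\to\C^n$ induced by $\Pi_L$. By the Gromov--Lees h-principle \cite{EMi} it classifies Legendrian immersions up to regular homotopy. We are in the stable range, so we identify trivializations with stable trivializations. The group $[\Lambda,U]$ acts freely and transitively on their homotopy classes.

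A \emph{connected sum} $\Lambda_1\#\Lambda_2$ is formed by moving the two Legendrians into disjoint half-spaces and joining them by an oriented Legendrian ambient $0$--surgery \cite{EES1,DR1}.

\subsection{Algebraic background}
Let $(\A(\Lambda),\partial)$ be the Chekanov--Eliashberg algebra over $\Z_2$ \cite{Che,EES3}. It is the free unital algebra on $\MQ(\Lambda)$, and its homology is the Legendrian contact homology. Ng's \emph{characteristic algebra} $\MC_\Lambda$ is its quotient by the two-sided ideal generated by the boundaries \cite{Ng}.

By a \emph{representation} we mean a unital algebra map $\rho\colon\A(\Lambda)\to\End(V)$ with $\rho\circ\partial=0$, where $V\neq0$ is a vector space. We allow $V$ to be infinite-dimensional and impose no condition on gradings. An \emph{augmentation} is a representation with $\dim V=1$. A representation exists if and only if $\MC_\Lambda\ne0$. In that case $1$ is not a boundary, so the Legendrian contact homology is non-zero and $\Lambda$ is not loose in the sense of Murphy \cite{Mur}. Conversely, non-zero homology implies $\MC_\Lambda\neq0$ by \cite{DR2}.

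\begin{fact}\label{fact}
The existence of a representation is preserved by
\begin{enumerate}
\item Legendrian isotopy;
\item passing from the negative to the positive end of an exact Lagrangian cobordism;
\item front $S^m$--spinning;
\item taking the union of Legendrians with disjoint Lagrangian projections.
\end{enumerate}
Moreover, a Legendrian isotopic to one with an exact Lagrangian filling has an augmentation.
\end{fact}

In each of the first three cases there is a unital DGA morphism from the new algebra to the old one; see \cite{EES3} for (1), \cite{Ekh,DR1} for (2), and \cite[Theorem 3.1]{DRG1} for (3). In case (4) the algebra is a free product, and it acts on the tensor product of the given representations. The last statement is the case of an empty negative end.

\subsection{Results}

\subsubsection{Arnold's inequality and flexibility}
\emph{Arnold's inequality} is the bound
\begin{equation}\label{eq:arnold}
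|\MQ(\Lambda)|\ge\tfrac12\sum_i\dim H_i(\Lambda;\Z_2).
\end{equation}
It was proved for Legendrians with an augmentation by Ekholm, Etnyre and Sullivan \cite{EES2}, and refined by Ekholm, Etnyre and Sabloff \cite{EESa}. Dimitroglou Rizell and Golovko \cite[Theorem 1.6]{DRG1} extended it to Legendrians with a finite-dimensional representation. There are related bounds in terms of fillings \cite{DRG2} and of sheaves \cite{Li}.

Some hypothesis is needed, as Sauvaget \cite{Sau} showed by example. Using the theory of Lagrangian caps with loose ends \cite{EMu}, Ekholm, Eliashberg, Murphy and Smith proved a general h-principle.

\begin{thm}[\cite{EEMS}]\label{thm:eems}
Let $M$ be a closed, connected, orientable manifold of dimension $n\ge3$. Every trivialization of $TM\otimes\C$ is the rotation class of a Legendrian embedding with at most two Reeb chords if $n$ is odd, with exactly $\frac12|\chi(M)|$ chords if $n$ is even and $\chi(M)<0$, and with at most $\frac12\chi(M)+2$ chords if $n$ is even and $\chi(M)\ge0$.
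\end{thm}

Between these two kinds of result lie the Legendrians with $\MC_\Lambda\ne0$ which have no finite-dimensional representation. Starting from a knot studied by Sivek \cite{Siv2}, it was shown in \cite[Theorem 1.10]{DRG1} that $\MC_\Lambda$ can fail the rank property, so that the proof of \eqref{eq:arnold} breaks down. That paper left open how many Reeb chords are forced by the condition $\MC_\Lambda\neq0$.

\subsubsection{An h-principle with non-trivial characteristic algebra}
Our main result answers this question for all values of the classical invariants, up to an additive error that depends only on the dimension.

\begin{thm}\label{thm:main}
There is a universal constant $C$ with the following property. Let $n\ge3$ and let $\Lambda\subset\C^n\times\R$ be a connected Legendrian submanifold. Then there is a Legendrian embedding $\Lambda'$ of the same manifold, with the same rotation class and Thurston--Bennequin number, such that $\MC_{\Lambda'}\ne0$ and
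\[
|\MQ(\Lambda')|\le\max\{|\tb(\Lambda)|,\,4n\}+C.
\]
If $\sigma(\Lambda)\le-4n-C$, then one can achieve $|\MQ(\Lambda')|=|\tb(\Lambda)|$.
\end{thm}

Applying this to the embeddings of Theorem \ref{thm:eems} gives the following.

\begin{cor}\label{cor:main}
Let $M$ be a closed, connected, orientable manifold of dimension $n\ge3$ with $TM\otimes\C$ trivial. In every rotation class, $M$ has a Legendrian embedding $\Lambda$ with non-zero Legendrian contact homology and
\[
\begin{cases}
|\MQ(\Lambda)|\le 4n+C&\text{if $n$ is odd},\\
|\MQ(\Lambda)|\le\max\{\frac12|\chi(M)|,4n\}+C&\text{if $n$ is even},\\
|\MQ(\Lambda)|=\frac12|\chi(M)|&\text{if $n$ is even and $\chi(M)\le-8n-2C$}.
\end{cases}
\]
\end{cor}

For example, $C+12$ chords suffice for every closed orientable $3$--manifold. In the last case of the corollary the number of chords is the least possible for any Legendrian embedding of $M$, loose or not. This case also shows that the bound $|\MQ(\Lambda)|\ge\frac12|\chi(\Lambda)|+2$ of \cite[Proposition 1.12]{DRG1} is false without its assumptions on $\chi$ or on the gradings.

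\subsubsection{Cancelling Reeb chords of equal length}
Theorem \ref{thm:main} rests on a statement about Legendrian isotopy classes. Trivially $|\MQ(\Lambda)|\ge\max\{|\sigma(\Lambda)|,d(\Lambda)\}$. After connected sum with one fixed sphere, these two numbers also give an upper bound.

\begin{thm}\label{thm:cancel}
There is a universal constant $C_0$ and, for each $n\ge3$, a Legendrian sphere $G\subset\C^n\times\R$ with $\MC_G\ne0$ such that the following holds. For every connected Legendrian $\Lambda$, a connected sum $\Lambda\#G$ is Legendrian isotopic to a Legendrian $\Lambda'$ with
\[
|\MQ(\Lambda')|\le\max\{|\sigma|,\,d(\Lambda)\}+C_0,\qquad\text{where }\sigma:=\sigma(\Lambda\#G).
\]
If $\sigma\le-d(\Lambda)-C_0$, then one can achieve $|\MQ(\Lambda')|=|\sigma|$.
\end{thm}

By Fact \ref{fact}, $\MC_{\Lambda\#G}\ne0$ whenever $\MC_\Lambda\ne0$. In contrast, connected sum with a loose sphere always kills the characteristic algebra.

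The idea is as follows. In a representation, a Reeb chord is an operator on $V$. If $V\cong V\oplus V\oplus V$, as for modules over Leavitt's rings \cite{Lea}, then three operators carry the same information as one. In Section \ref{sec:link} we realize such an isomorphism by a Legendrian tangle in which three strands become one. In Section \ref{sec:neck} we merge three chords of equal length by sliding a sheet across a very small copy of this tangle. The same tangle can be used any number of times, and all of its own chords are odd, which is what makes the exact counts possible.

The strategy of joining double points to a scale-invariant singularity along isotropic disks is taken from Eliashberg and Murphy \cite{EMu}. Their singularity is the cone over a loose Legendrian. Ours is compatible with the existence of a representation.

\section{Extending local models}\label{sec:extend}

An \emph{exact embedding} of an open set $O\subset\C^n$ is a symplectic embedding $\Phi\colon O\to\C^n$ together with a function $g$ such that $\Phi^*\lambda-\lambda=dg$. It lifts to the map $(p,z)\mapsto(\Phi(p),z+g(p))$, which preserves the contact form and hence the lengths of chords. We will use the following form of Gromov's subcritical h-principle.

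\begin{lem}\label{lem:extend}
Let $\Gamma\subset R$ be compact polyhedra in a Lagrangian plane $P\subset\C^n$, with $\dim R<n$. Let $\mathcal Z\subset\C^n$ be a closed set which is a countable union of submanifolds of dimension less than $2n-\dim R$. Suppose that $\Phi$ is an exact embedding of a neighborhood of $\Gamma$, that $\Phi^{-1}(\mathcal Z)\cap R\subset\Gamma$, and that $d\Phi|_\Gamma$ extends to a map $\Psi\colon R\to\Sp(2n)$. Then the germ of $\Phi$ along $\Gamma$ extends to an exact embedding of a neighborhood of $R$ such that $\Phi(R\setminus\Gamma)\cap\mathcal Z=\emptyset$ and $d\Phi|_R\simeq\Psi$ relative to $\Gamma$.
\end{lem}

\begin{proof}
Near $\Gamma$, the lift of $\Phi$ defines a Legendrian embedding of $P$. By the relative h-principle for Legendrian immersions \cite[Section 16.1]{EMi}, it extends to a Legendrian immersion of a neighborhood of $R$ in $P$, with differential homotopic to $\Psi|_{TP}$ relative to $\Gamma$.

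Perturb this immersion away from $\Gamma$ by $1$--jets of small functions and by reparametrizations. Such perturbations move distinct points independently in all directions. We have $2\dim R<2n$, and the pieces of $\mathcal Z$ have codimension greater than $\dim R$. So for a generic perturbation the Lagrangian projection is injective on $R$ and maps $R\setminus\Gamma$ off $\mathcal Z$. It is then a Lagrangian embedding near $R$.

The relative Weinstein neighborhood theorem extends it to a symplectic embedding which agrees with $\Phi$ near $\Gamma$. The Legendrian lift defines $g$ on $P$, and hence on a tubular neighborhood. Finally, a family of symplectic matrices is determined up to homotopy by its restriction to a Lagrangian plane.
\end{proof}

Our first application realizes subcritical cobordisms by Legendrian ambient surgeries. Statements of this kind are known; compare \cite{DR1,BST,EGL}. We include a proof because we need to control the lengths of the chords.

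\begin{prop}\label{prop:surgery}
Let $\Lambda$ be a Legendrian submanifold and let $W$ be an oriented cobordism from $\Lambda$ to $M$ whose handles have indices between $1$ and $n-1$. Suppose that the rotation class of $\Lambda$ is extended to a trivialization of $TW\otimes\C$. Then there is a Legendrian embedding $\Lambda'$ of $M$, with the induced rotation class, and an exact Lagrangian cobordism from $\Lambda$ to $\Lambda'$. The chords of $\Lambda'$ are those of $\Lambda$, with unchanged lengths, and one more for each handle. The chord of a $k$--handle has the parity of $n-k$, and its length is arbitrarily small and depends only on $k$.
\end{prop}

\begin{proof}
After ordering the handles by index, it suffices to treat the case in which they all have the same index $k$.

We recall the local model of ambient surgery \cite[Section 4]{DR1}. For $(u,v)\in\R^k\times\R^{n-k}$ consider the front
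\[
z=\pm\bigl(\theta(|u|^2)-|v|^2\bigr)^{3/2}.
\]
Before the surgery, $\theta(t)=t-1$. The Lagrangian projection is then embedded, and it meets the disk $D=\{|u|\le1,\ v=0\}$ in the zero-section along $\partial D$. After the surgery, $\theta(0)=\epsilon$, $0<\theta'\le1$, and $\theta(t)=t-1$ for $t\ge1+2\epsilon$. The change takes place over a neighborhood of $D$ which shrinks with $\epsilon$. It creates one chord, of length $2\epsilon^{3/2}$ and degree $n-k$, and it is realized by an exact Lagrangian $k$--handle.

Identify a handle of $W$ with the model handle. We may assume that its attaching sphere avoids the ends of the chords. By the Weinstein neighborhood theorem, the attaching map extends to an exact embedding $\Phi$ of a neighborhood of $\partial D$ which takes the model to $\Lambda$. Up to homotopy, $d\Phi|_{\partial D}$ is the ratio of two trivializations of $T\Lambda\otimes\C$: the given one and that of the model. Both extend over the handle, and the ratio of the extensions is a map $\Psi\colon D\to U$ extending $d\Phi|_{\partial D}$.

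Apply Lemma \ref{lem:extend} to the handles one at a time, taking for $\mathcal Z$ the union of $\Pi_L(\Lambda)$ and the disks already placed. We obtain disjoint charts in which $\Lambda$ coincides with the model. Perform the surgery in all of them with the same small $\epsilon$. By the choice of $\Psi$, the new rotation class is the one induced from $W$.
\end{proof}

\section{A tangle in which three strands become one}\label{sec:link}

\subsection{Representations from matchings}
Consider a Legendrian link in $\R^3$ whose front has all of its right cusps at the same $x$--coordinate. We recall the description of its differential from \cite[Section 2]{Ng}, in the recursive form of \cite{Siv1}. Over a generic value of $x$, number the strands from the top. For $i<j$, let $D_{ij}\in\A$ count the admissible half-disks which start at a left cusp and end between the strands $i$ and $j$. Put $D_{ij}=0$ for $i\ge j$. The rules, read from left to right, are as follows.
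\begin{itemize}
\item A left cusp inserts two strands $k,k+1$ with $D_{k,k+1}=1$. The other new entries vanish.
\item At a crossing $c$ of the strands $k,k+1$ we have $\partial c=D_{k,k+1}$. This entry is then set to zero, and $D$ is replaced by $P(c)^{-1}DP(c)$. Here $P(c)$ is the identity matrix except for the block $\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$ in positions $k,k+1$.
\item At a right cusp $e$ joining the strands $k,k+1$ we have $\partial e=1+D_{k,k+1}$.
\end{itemize}
To define a representation, it thus suffices to assign operators to the crossings so that $D_{k,k+1}$ becomes $0$ before each crossing and $1$ before each right cusp.

Let $V$ be the $\Z_2$--vector space with basis $\N$. We give each strand its own copy of $V$, and call the basis vectors of that copy the \emph{threads} of the strand. Once operators have been assigned, $D$ acts on the sum of these copies. We call $D$ a \emph{matching} if the threads are partitioned into pairs lying on different strands, and $D$ sends the lower thread of each pair to the upper one and the upper one to zero.

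Suppose that $D$ is a matching in which no thread of strand $k$ is paired with a thread of strand $k+1$. A crossing with $c=0$ then simply exchanges these two strands. More crossings can do much more.

\begin{lem}\label{lem:threads}
In this situation, any permutation of the union of the threads of the strands $k$ and $k+1$ is realized by a choice of operators at $84$ consecutive crossings of these strands.
\end{lem}

\begin{proof}
The $2\times2$ diagonal block of $D$ in positions $k,k+1$ vanishes, and it still vanishes after conjugation. So the operators may be chosen freely. Since
\[
P(c)P(0)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad P(0)P(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},
\]
two crossings realize any elementary matrix.

Call an involution an \emph{exchange} if each of its transpositions involves both strands. An exchange is a product of three elementary matrices, by the identity $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ over $\Z_2$. An involution of the threads of one strand is a product of three exchanges: for each transposition $(ab)$ choose a separate thread $c$ of the other strand, and write $(ab)=(ac)(bc)(ac)$. So every involution is a product of $1+3+3$ exchanges. Every permutation is a product of two involutions, because every finite or infinite cycle is a product of two reflections. This uses $2\cdot7\cdot3\cdot2=84$ crossings.
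\end{proof}

\subsection{The tangle}
We define a Legendrian tangle $T$ in $\R^3$ with coordinates $(X,Y,Z)$. For $X\le1$ its front consists of the three lines $Z=X$, $Z=0$ and $Z=-X$, which cross at the origin. Further to the right, a left cusp appears below them. The five strands then form the pure braid
\begin{equation}\label{eq:braid}
\beta_3\,\beta_4\,\beta_2\,\beta_3\,\beta_2\,\beta_1\,\beta_3,
\end{equation}
where $\beta_k$ stands for $84$ crossings of the strands $k,k+1$. Finally, right cusps join the strands $2,3$ and the strands $4,5$, and strand $1$ continues to the right. The values $0,1,0,1,0$ on the five strands define a Maslov potential.

\begin{lem}\label{lem:tangle}
The tangle can be drawn so that, for some $X_*>1$:
\begin{enumerate}
\item the front is the line $Z=0$ for $X\ge X_*-1$;
\item $|Y|\le1$ everywhere;
\item there are exactly $590$ Reeb chords, all transverse and of odd degree.
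\end{enumerate}
\end{lem}

\begin{proof}
To the right of the origin use Ng's resolution \cite[Section 2]{Ng}. In it, higher strands have greater slopes, except that two adjacent strands exchange their slopes before they cross or meet at a right cusp. The three lines are already ordered in this way. Raise the slope of the third one to $-\frac12$, and give the new strands slopes in $(-1,-\frac12)$. Then (2) holds. After the two right cusps only one strand is left, and we bend it down to the line $Z=0$.

There is one chord for each of the $7\cdot84$ crossings of the braid and one for each of the two right cusps. By \eqref{eq:degree}, its degree is the difference of the potentials of two adjacent strands, which is odd. The three lines have distinct slopes, so there are no chords for $X\le1$.
\end{proof}

\subsection{Closing up the tangle}
Define a link $K$ by the following front, read from left to right. Start with three nested left cusps. Insert $T$ on the three lower strands. Cross the two uppermost strands once. Insert on the three upper strands the reflection in a horizontal line of the part $X\ge1$ of $T$. Join the two remaining strands by a right cusp.

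\begin{prop}\label{prop:link}
The link $K$ has three components and a $\Z$--valued Maslov potential extending that of $T$. It has a representation.
\end{prop}

\begin{proof}
Give the six initial strands the potentials $1,2,1,0,1,0$, from the top. After the single crossing, the three upper strands have the potentials $2,1,1$. The first two of them are joined by a right cusp, and the third is joined to the outgoing strand of $T$, which has potential $0$. So the potential is consistent at every cusp, and the six strands lie on one component. Each copy of the tangle contains one further component, which has just two cusps.

Now resolve the triple point into three crossings, and pull the right cusps of the two tangles to the far right through the unbounded region. This creates no new crossings. After the initial left cusps, $D$ is a matching. Assign $0$ to the three crossings from the triple point and to the single crossing.

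Consider the five strands of $T$. Write $E$ for any infinite set of threads paired with threads outside $T$. Split the pairs created at the left cusp of $T$ into two infinite families, with upper threads $U_1,U_2$ and corresponding lower threads $L_1,L_2$. Use Lemma \ref{lem:threads} to redistribute the threads along \eqref{eq:braid} as follows:
\[
\begin{array}{c|ccccc}
&1&2&3&4&5\\\hline
\text{start}&E&E&E&U_1U_2&L_1L_2\\
\beta_3&E&E&U_1U_2&E&L_1L_2\\
\beta_4&E&E&U_1U_2&EL_1&L_2\\
\beta_2&E&U_1U_2&E&EL_1&L_2\\
\beta_3&E&U_1U_2&E&L_1&L_2\\
\beta_2&E&EU_1&U_2&L_1&L_2\\
\beta_1&E&U_1&U_2&L_1&L_2\\
\beta_3&E&U_1&L_1&U_2&L_2
\end{array}
\]
Every entry is a countably infinite set, and no step involves two strands which share a pair. So all the steps are allowed. In the last step we number the threads of the strands $3$ and $4$ so that $D_{23}=D_{45}=1$.

Use the same table in the reflected tangle. At the end, the threads of the two outgoing strands are paired bijectively with each other. In the step $\beta_1$ of the reflected tangle we number the threads of its outgoing strand so that this bijection is the identity. All the relations are then satisfied.
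\end{proof}

For small $a>0$, let $T_a$ be the image of $T$ under $(X,Y,Z)\mapsto(aX,Y,aZ)$. The ends of the front of $T$ lie on lines through the origin, so they do not depend on $a$. We can therefore choose chord-generic representatives $K_a$ of $K$, for $0<a\le a_0$, as follows. In a fixed vertical strip, the front consists of $T_a$ and, well above it, three disjoint segments of slopes $2$, $3$ and $4$. Outside the strip, the front does not depend on $a$.

\section{Necks and the replacement of Reeb chords}\label{sec:neck}

From now on $n\ge3$.

\subsection{Legendrians with a neck}
Write $q=(x,s)\in\R\times\R^{n-1}$ for the base coordinates and $p=(y,\eta)$ for the dual coordinates. Given a positive function $a(s)$, the front whose slice over $s$ is the front of $T_{a(s)}$ defines the Legendrian
\begin{equation}\label{eq:neck}
x=a(s)X,\quad y=Y,\quad\eta=(Z-XY)\nabla a(s),\quad z=a(s)Z,
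\end{equation}
where $(X,Y,Z)\in T$. Its chords are the pairs consisting of a chord of $T$ and a critical point of $a$.

Fix a positive function $a_1$ which equals $|s|^2$ for $|s|\ge1$ and whose only critical point is a non-degenerate minimum. For $\nu>0$, let $N_\nu$ be given by \eqref{eq:neck} with $a(s)=\nu^2a_1(s/\nu)$. By Lemma \ref{lem:tangle} and \eqref{eq:degree}, it has $590$ chords, all odd.

Let $N_0$ be the closure of the set given by \eqref{eq:neck} with $a(s)=|s|^2$ and $s\ne0$. The function $Z-XY$ vanishes on the ends of $T$, and in particular it is bounded. It follows that $N_0$ is a smooth Legendrian without chords, except over the segment
\[
J=\{q=0,\ \eta=0,\ |y|\le1\}\subset\C^n.
\]
It also follows that $N_\nu$ differs from $N_0$ only over a neighborhood of $J$ which shrinks to $J$ as $\nu\to0$.

\begin{defn}
A \emph{Legendrian with a neck} is a compact set $\Lambda_0\subset\C^n\times\R$ together with an exact embedding of a neighborhood of $J$, the \emph{neck chart}. We require that the part of $\Lambda_0$ lying over the chart is $N_0$, and that elsewhere $\Lambda_0$ is a chord-generic Legendrian. Its \emph{smoothing} $\Lambda_\nu$, for small $\nu$, is obtained by replacing $N_0$ with $N_\nu$.

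A \emph{grading} is a $\Z$--valued Maslov potential which extends that of $T$ and is compatible with the orientation. It is defined on a connected open subset $\Omega$ of the smoothing which contains the neck and the ends of all chords.
\end{defn}

The isotopy class of $\Lambda_\nu$ does not depend on $\nu$. Its chords are the $590$ odd \emph{neck chords} and the chords of $\Lambda_0$, which we call \emph{ordinary}. A grading gives each chord an integer degree. Proposition \ref{prop:surgery} also applies to Legendrians with a neck, for attaching spheres which avoid $J$. Indeed, $\Pi_L(\Lambda_0)$ is an admissible set $\mathcal Z$ in Lemma \ref{lem:extend}, and the neck chart can be shrunk afterwards.

\begin{prop}\label{prop:replace}
Let $\Lambda_0$ be a graded Legendrian with a neck, and fix a sign $\pm$. Any three ordinary chords of the same length $\ell$ and of degrees $k,k,k\pm1$ can be replaced by one chord of length $\ell$ and degree $k$. Conversely, any ordinary chord of length $\ell$ and degree $k$ can be replaced by three such chords. In both cases the other chords are unchanged, the result is again a graded Legendrian with a neck, and the smoothings are Legendrian isotopic.
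\end{prop}

We first carry out the replacement in a model.

\subsection{The model replacement}
Let $\{X_0,X_1\}=\{0,X_*\}$, in either order. Over $X=0$ the tangle has three points, with potentials $0,1,0$. Over $X=X_*$ it has one point, with potential $0$. All four points have $Z=0$.

Change coordinates by the cotangent lift of $(x,s)\mapsto(x-X_0|s|^2,s)$. This fixes $J$, and for $s\ne0$ the set $N_0$ is now given by
\begin{equation}\label{eq:shear}
x=|s|^2(X-X_0),\quad y=Y,\quad\eta=2\bigl(Z-(X-X_0)Y\bigr)s,\quad z=|s|^2Z.
\end{equation}
We will use two consequences.
\begin{itemize}
\item[(a)] There is a constant $c$ such that $|y|\le1$ and $|\eta|\le c|s|$ on $N_0$.
\item[(b)] A point of $N_0$ with $x=0$ and $s\ne0$ has $X=X_0$, $\eta=0$ and $z=0$.
\end{itemize}

Let $e_1$ be the first basis vector of $\R^{n-1}$, put $q_0=(0,e_1)$, and let $\Delta$ be the Legendrian plane $\{q=q_0,\ z=\mp\ell\}$. The chords between $\Delta$ and $N_0$ correspond to the points of $T$ over $X_0$, and they have length $\ell$. The Lagrangian planes transverse to a cotangent fiber form a contractible set. Hence, for a suitable grading of $\Delta$, a sheet of potential $\mu$ gives a chord of degree $k\pm\mu$.

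Consider the rectangle
\[
R=\{x=0,\ \eta=0,\ |y|\le1,\ s\in[0,1]e_1\},
\]
which lies in the Lagrangian plane $\{x=0,\ \eta=0\}$. It meets $\Pi_L(N_0\cup\Delta)$ in a graph $\Gamma$. This graph consists of the side $J$, the opposite side $I\subset\Pi_L(\Delta)$, and one segment from $J$ to $I$ for each point of $T$ over $X_0$.

\begin{lem}\label{lem:model}
Let $O$ be any neighborhood of $R$. There is a Legendrian isotopy of $\Delta$, compactly supported over $O$ and changing $z$ arbitrarily little, whose end $\Delta'$ has the following properties. The projection $\Pi_L(\Delta')$ is embedded and disjoint from $J$. The chords between $\Delta'$ and $N_0$ are transverse and correspond to the points of $T$ over $X_1$. They have length $\ell$, and a point of potential $\mu$ gives a chord of degree $k\pm\mu$.
\end{lem}

\begin{proof}
A compactly supported function $F(p)$ defines a Legendrian
\[
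\Delta_F=\{q=q_0+\nabla F(p),\ \ z=\mp\ell+p\cdot\nabla F(p)-F(p)\}
\]
with embedded projection. We use the isotopy $\Delta_{\theta F}$, $\theta\in[0,1]$, with $F=F_1+F_2$. The term $F_1$ slides $\Delta$ along $R$ to a place where the tangle is very small, and $F_2$ pushes it across the tangle.

Write $\eta=(\eta_1,\eta')$ and fix a small $\delta>0$. Choose cut-off functions $\chi(y)$ and $\kappa(\eta')$ with values in $[0,1]$ and derivatives of size $O(1/\delta)$. We require that $\chi=1$ near $[-1,1]$ and $\chi=0$ for $|y|\ge1+\delta$, and that $\kappa=1$ near $0$ and $\kappa=0$ for $|\eta'|\ge\delta$. Choose $\psi(\eta_1)$, supported in $[-\delta^2,\delta^2]$, with $\psi(\eta_1)=\eta_1$ near $0$ and $-\delta\le\psi'\le1$. For $0<t<1$ put
\[
F_1=-(1-t)\,\chi(y)\,\psi(\eta_1)\,\kappa(\eta').
\]
On $\Delta_{\theta F_1}$ we have $t\le s_1\le1+\delta$, while the other components of $q$ and the change in $z$ are $O(\delta)$. So for small $\delta$ this isotopy is supported over $O$, uniformly in $t$.

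On $\Delta_{F_1}$ we have $s\ne0$, and $x=0$ whenever $|y|\le1$. By (a) and (b), its projection meets $\Pi_L(N_0)$ only where $p\in[-1,1]\times\{0\}$. This segment has a neighborhood $B$, independent of $t$, on which $\Delta_{F_1}$ is the fiber $q=(0,te_1)$. Choose a cut-off function $\zeta(p)$, supported in $B$ and equal to $1$ on a smaller neighborhood $B'$ of the segment. Put
\[
F_2=(X_1-X_0)\,t^2\,y\,\zeta(p).
\]
This is $O(t^2)$ in $C^1$, so for small $t$ the whole isotopy is supported over $O$ and changes $z$ very little.

For $p\notin B$ the term $F_2$ changes nothing, so there are no intersections with $\Pi_L(N_0)$. For $p\in B$ we have $t/2\le|s|\le2t$ on $\Delta_F$. In particular $\Pi_L(\Delta_F)$ misses $J$. By (a), an intersection point satisfies $|y|\le1$ and $|\eta|\le2ct$, so it lies in $B'$ if $t$ is small. On $B'$ the function $F$ is linear, and there $\Delta_F$ is given by
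\[
q=\bigl((X_1-X_0)t^2,\ te_1\bigr),\qquad z=\mp\ell.
\]
By \eqref{eq:shear}, the points of $N_0$ over this $q$ correspond to the points of $T$ over $X_1$. They have $z=0$, and by (a) they have $p\in B'$. This gives the stated chords and lengths. Over $B'$ the tangent planes of $\Delta_{\theta F}$ do not depend on $\theta$, so the formula for the degrees is unchanged.
\end{proof}

\subsection{Proof of Proposition \ref{prop:replace}}
Take $X_0=0$ if three chords are given, and $X_0=X_*$ if one chord is given. Match the chords of the model $N_0\cup\Delta$ with the given chords, preserving degrees. We claim that the germ of the neck chart along $J$ extends to an exact embedding $\Phi$ of a neighborhood $O$ of $R$, such that the part of $\Lambda_0$ lying over $\Phi(O)$ is exactly $N_0\cup\Delta$.

Near each double point of the model, let $\Phi$ be a symplectomorphism onto a neighborhood of the corresponding double point of $\Pi_L(\Lambda_0)$, taking upper sheet to upper sheet and lower to lower. Choose it to preserve the orientation of $N_0$. The degrees agree, so it also preserves the orientation of $\Delta$.

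The rest of $\Gamma$ consists of arcs, each lying in a single smooth sheet. The set $\Omega$ remains connected when the part over $J$ is removed, since that part is a neighborhood of a one-dimensional subset of the smoothing. As $n\ge3$, we can map the arcs to disjoint embedded arcs in $\Omega$ which avoid the other ends of chords. The orientations match at the ends, so these maps extend to embeddings of the Lagrangian sheets near the arcs. The relative Weinstein neighborhood theorem extends them to a symplectic embedding $\Phi$ of a neighborhood of $\Gamma$. After this neighborhood is shrunk, no other sheets of $\Lambda_0$ lie over its image.

The embedding $\Phi$ is exact. Indeed, on each sheet we can define $g$ as the difference between the actual and the model value of $z$, and the two definitions agree at the double points because all the chords have length $\ell$. Similarly, on each sheet there is a lift of $d\Phi$ to the universal cover of $\Sp(2n)$ which carries the model grading to the actual one. These lifts agree near $J$ by the definition of a grading, and at the double points because the degrees agree. Hence $d\Phi|_\Gamma$ is null-homotopic, and so it extends over $R$.

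Since $\dim R=2$ and $2+n<2n$, Lemma \ref{lem:extend} applies with $\mathcal Z=\Pi_L(\Lambda_0)$. It extends $\Phi$ over $R$ so that $\Phi(R\setminus\Gamma)$ misses $\Pi_L(\Lambda_0)$. A sufficiently small neighborhood $O$ of $R$ then has the claimed property.

The function $z$ vanishes on the part of $N_0$ over $R$. So we may assume that $|z|<\ell/2$ on the part of $N_\nu$ over $O$, for all small $\nu\ge0$. Now apply Lemma \ref{lem:model} in the chart $\Phi$. The moving sheet stays embedded and stays near the height $\mp\ell$, so it never meets $N_\nu$. We therefore obtain a Legendrian isotopy of $\Lambda_\nu$ for all small $\nu$. Its end has the required chords. Since $\Pi_L(\Delta')$ misses $J$, a smaller neighborhood of $J$ is again a neck chart. The grading is carried along by the isotopy.\qed

\subsection{Reducing the chords of a given length}
The \emph{signed count} of a set of chords is the number of its even chords minus the number of its odd chords.

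\begin{cor}\label{cor:level}
Suppose that the ordinary chords of length $\ell$ on a graded Legendrian with a neck have signed count $e$. Without changing the other chords or the isotopy class of the smoothing, we can arrange that there are exactly $|e|$ of them if $e\ne0$, and at most two if $e=0$.
\end{cor}

\begin{proof}
We may assume that there is at least one such chord. Consider the multiset of their degrees. By Proposition \ref{prop:replace}, we may add or remove the pair $\{k,k+1\}$ or $\{k-1,k\}$ whenever another copy of $k$ is present.

It follows that any pair $\{j,j+1\}$ can be added to a non-empty multiset. To see this, start from an element $k$, say with $k\le j$. Add $\{k,k+1\},\{k+1,k+2\},\dots,\{j,j+1\}$ in turn. Then remove $\{j-1,j\},\dots,\{k,k+1\}$ in turn. The case $k>j$ is symmetric.

Two multisets with the same signed count become equal after suitable pairs are added to each. All the moves are reversible, so any two non-empty multisets with the same signed count are equivalent.
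\end{proof}

\section{Proof of Theorem \ref{thm:cancel}}\label{sec:cancel}

\subsection{The sphere $G$}
Translate the links $K_a$ into the half-space $x>0$, and identify $\R_{>0}\times S^{n-1}$ with $\R^n\setminus\{0\}$. Let $a\colon S^{n-1}\to[0,a_0]$ be a Morse function with two critical points and minimum value $0$. Consider the front whose slice over $s\in S^{n-1}$ is the front of $K_{a(s)}$. In a Morse chart at the minimum, the tangle gives rise to $N_0$. The other strands in the strip have slopes greater than $1$, so they stay away from $J$.

Each chord of $T$ gives one ordinary chord, over the maximum of $a$. Each of the other chords of $K_a$ gives a sphere of chords of constant length. Perturb the upper sheet near such a sphere by a Morse function on $S^{n-1}$ with two critical points, so that two transverse chords remain. We obtain a Legendrian with a neck. Deforming $a$ to a constant shows that its smoothing is isotopic to the front $S^{n-1}$--spinning of $K$.

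The smoothing has three components, each diffeomorphic to $S^1\times S^{n-1}$. The Maslov class vanishes on the circles $S^1\times\{\mathrm{pt}\}$, so the rotation class extends over $2$--handles attached along them. By Proposition \ref{prop:surgery} we can perform these three surgeries, which turn the components into spheres.

Choose $H$ greater than the lengths of all chords so far. Add two distant standard unknots $S$ and $S'$, each with a front of the form $z=\pm\phi^{3/2}$ over a round disk and a single chord of length $H$. Join the five spheres by four $1$--handles with short chords. We choose the handles, and the trivialization on them, so that the Maslov potential of $T$ extends. The result is a Legendrian with a neck, whose smoothing $G$ is a sphere. By Proposition \ref{prop:link} and Fact \ref{fact}, $\MC_G\ne0$. The number $b$ of its ordinary chords does not depend on $n$.

We arrange one more property. Fix a closed radius of the base disk of $S$. The points of $\C^n$ over it form a set of dimension $n+1<2n-1$. So when we attach a $1$--handle, we may include this set in $\mathcal Z$ in Lemma \ref{lem:extend}. Hence we may assume that, over a neighborhood of the radius, the front consists only of the two sheets of $S$. We call such a radius \emph{free}.

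\subsection{Redistributing the signed count}
Rescale $\Lambda$ so that all its chords are shorter than $H$; this does not change $d(\Lambda)$. Join it to $G$ by a $1$--handle, keeping the radius free. We obtain a Legendrian with a neck whose smoothing is $\Lambda\#G$. It has a grading, with $\Omega$ the union of a punctured $G$, the handle, and a neighborhood of a tree in $\Lambda$ joining the ends of the chords. Its ordinary chords have at most $d(\Lambda)+b+1$ distinct lengths, which we call \emph{levels}. The highest level is $H$.

We use the following standard fact. Suppose that a function has a flow box without critical points, on which its range contains $[\alpha,\beta]$ in its interior. For $j=0$ or $j=1$, the function can be changed on a compact subset of the box, without changing its range there, so that it acquires exactly two critical points. These have indices $j$ and $j+1$ and values $\alpha$ and $\beta$. Using disjoint boxes we can create any finite number of such pairs. This gives two kinds of Legendrian isotopy.

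\begin{enumerate}
\item[(i)] Apply the fact to $\phi$ near the free radius. For any $0<\alpha<\beta<H$, we obtain two new chords of lengths $\alpha$ and $\beta$. They have opposite parities, and we may choose which one is even. There are no other new chords, because no other sheets lie over this region.
\item[(ii)] Near the chord of $S'$, choose an exact Darboux chart in which the lower sheet is the zero-section and the upper sheet is the $1$--jet of $H+Q$, with $Q$ an \emph{indefinite} quadratic form. This is possible because all germs of transverse pairs of Lagrangians are symplectomorphic. Apply the fact to $Q$ with $\alpha=-1$ and $\beta=0$, as many times as desired, to obtain $Q'$. Replace $Q$ with $\delta\,Q'(\,\cdot\,/\sqrt\delta)$. For small $\delta$ this is a $C^1$--small change inside the chart. It creates pairs of chords of opposite parities, with lengths $H-\delta$ and $H$, and again we may choose which one is even.
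\end{enumerate}

Include $H-\delta$ among the levels, so that their number is $m\le d(\Lambda)+b+2$. By (ii) we can give the level $H$ any signed count. By (i) we can then transfer any amount of signed count between two lower levels. The total signed count of the ordinary chords is
\[
e=\sigma+590 .
\]
So we can give the levels any signed counts $e_1,\dots,e_m$ with sum $e$.

\subsection{Counting}
If $|e|\ge m$, choose all the $e_i$ non-zero and of the same sign. Apply Corollary \ref{cor:level} to each level in turn, and then smooth the neck. The result is isotopic to $\Lambda\#G$ and has $|e|+590\le|\sigma|+1180$ chords. If $e\le-m$, this number is exactly $|\sigma|$.

If $|e|<m$, choose $e_i=\pm1$ for all $i$, except possibly for one $e_i=0$. The result then has at most $m+1+590$ chords. Both assertions follow, with $C_0=b+1183$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

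It remains to find, on every manifold, a Legendrian embedding which has a representation and few distinct chord lengths. It may have any number of chords. The representation comes from taking parallel copies, as in Mishachev's $N$--copy construction \cite{Mis}.

Let $L$ be a connected Legendrian. Identify a neighborhood of $L$ with a neighborhood of the zero-section in $J^1L$, preserving the contact form. For $C^2$--small generic functions $f_1<f_2<f_3$ on $L$, let $L_i$ be the $1$--jet of $f_i$. We call $L_1\cup L_2$ a \emph{two-copy} of $L$, and $L_1\cup L_2\cup L_3$ a \emph{three-copy}.

\begin{lem}\label{lem:threecopy}
A two-copy of any Legendrian has an augmentation, and a three-copy has a representation.
\end{lem}

\begin{proof}
A two-copy is isotopic to the union of $L$ and its translate by a small $\epsilon$ in the $z$--direction. This link has an exact filling. In the symplectization, with coordinate $t$, take the union of the copies of $L$ translated by $z$ and placed at height $t$, as $(t,z)$ runs along an embedded curve $\gamma$. We choose $\gamma$ in the strip $|z|\le3\epsilon$, with two ends $z=0$ and $z=\epsilon$ at $t=+\infty$, and with $\int_\gamma e^t\,dz=0$. The Liouville form restricts to $e^t\,dz$, so the filling is exact. Fact \ref{fact} gives an augmentation.

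Now let $\rho'$ and $\rho''$ be augmentations of $L_1\cup L_2$ and $L_2\cup L_3$. Take vector spaces $V'$ and $V''$ of countably infinite dimension, and put
\[
V_1=V',\qquad V_2=V'\oplus V'',\qquad V_3=V''.
\]
To a chord $c$ from $L_i$ to $L_j$ we assign a map $V_j\to V_i$. It is multiplication by $\rho'(c)$ between the summands $V'$, if both are present, and by $\rho''(c)$ between the summands $V''$, if both are present. All its other components vanish.

Every word in $\partial c$ is a composable path of chords from $L_i$ to $L_j$, and the empty word can occur only if $i=j$. The differential of a sublink is obtained by deleting the words which involve the other component. So the map assigned to $\partial c$ has the components $\rho'(\partial c)=0$ and $\rho''(\partial c)=0$, and it vanishes. The three spaces $V_i$ are isomorphic. Identifying them with one space gives a representation.
\end{proof}

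\begin{prop}\label{prop:fewlengths}
Let $M$ be a closed, connected, orientable manifold of dimension $n\ge3$, and let $\tau$ be a trivialization of $TM\otimes\C$. There is a Legendrian embedding $\Lambda_1$ of $M$ with rotation class $\tau$ such that
\[
\MC_{\Lambda_1}\ne0\qquad\text{and}\qquad d(\Lambda_1)\le4n+26.
\]
If $n$ is odd, $\sigma(\Lambda_1)$ can be chosen to be any integer in a certain class modulo $2$.
\end{prop}

\begin{proof}
We construct a cobordism to $M$ from a link which has a representation, and then apply Proposition \ref{prop:surgery}.

\emph{Step 1: the Euler characteristic.} If $n$ is odd, put $M'=M$. If $n$ is even, then $\chi(M)$ is even. In this case let $M'$ be a connected sum of $M$ with copies of $S^1\times S^{n-1}$ or of $S^2\times S^{n-2}$, chosen so that $\chi(M')=0$. The boundary connected sum of $M\times[0,1]$ with the corresponding copies of $D^2\times S^{n-1}$ or $D^3\times S^{n-2}$ is a cobordism $W_1$ from $M'$ to $M$. Its handles have index $2$ or $3$, which is at most $n-1$ since $n\ge4$. The added pieces are parallelizable, so $\tau$ extends over $W_1$. Let $\tau'$ be the induced class on $M'$.

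\emph{Step 2: from three copies to one.} Use a self-indexing Morse function to write $M'$ as the union of a sublevel set $M_-$, a collar, and a superlevel set $M_+$. Here $M_-$ has the handles of index at most $n-2$. The set $M_+$, viewed from above, has handles of index at most $1$.

Take three copies of $M'\times[0,1]$, with the second one oppositely oriented. At the top ends, attach $M_-\times[0,1]$ so that it joins the first copy to the second, and attach $M_+\times[0,1]$ so that it joins the second to the third. This gives a cobordism $W_2$ from three copies of $M'$. A $j$--handle of $M_\pm$ contributes a $(j+1)$--handle, so all the indices lie between $1$ and $n-1$. The top boundary consists of the complement of $M_-$ in the first copy and the complement of $M_+$ in the third, joined by collars. It is therefore diffeomorphic to $M'$.

There is a projection $p\colon W_2\to M'$ with $TW_2\cong p^*TM'\oplus\R$, and its restriction to the top boundary is homotopic to the diffeomorphism just described. So any class $\tau''$ on $M'$ extends from the three bottom copies over $W_2$. The map which sends $\tau''$ to the induced class on the top boundary commutes with the action of $[M',U]$, and so it is a bijection. Choose $\tau''$ so that the induced class is $\tau'$.

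\emph{Step 3: the link.} By Theorem \ref{thm:eems} there is a Legendrian embedding $L$ of $M'$ with rotation class $\tau''$ and at most two chords. Let $f$ be a small positive multiple of a Morse function whose value at each critical point is its index plus one. Let $\tilde f$ be the composition of $f$ with a diffeomorphism close to the identity which, in a standard Morse chart at each critical point, is the translation by one fixed small vector. Form the three-copy of $L$ with the functions $0$, $f$ and $2\tilde f$.

Its short chords are the critical points of $f$, $2\tilde f$ and $2\tilde f-f$. These points are distinct, and for each of the three functions the critical value depends only on the index. So the short chords have at most $3(n+1)$ lengths. Each chord of $L$ gives nine further chords, which contributes at most $18$ lengths.

\emph{Step 4: adjusting $\sigma$ for odd $n$.} Add some distant translates of a fixed two-copy of the standard unknot, and join each new component to the rest by a $1$--handle. This changes neither the manifold nor the final rotation class, because the unknot bounds a Lagrangian disk. The two-copy can be taken to have six chords, so at most six lengths are added.

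We compute the effect of one such link on $\sigma$. The two chords of degree $n$ on its components cancel against the chords of the two $1$--handles. The two short mixed chords have degrees differing by $n$, so they cancel each other. The two long mixed chords have the same parity, and this parity changes when we reverse the orientation of one component. So each such link changes $\sigma$ by $2$ or by $-2$, as we wish.

\emph{Conclusion.} The link constructed in Steps 3 and 4 has a representation, by Lemma \ref{lem:threecopy} and Fact \ref{fact}. Apply Proposition \ref{prop:surgery} to the cobordism formed by $W_2$, $W_1$ and the $1$--handles of Step 4. The resulting embedding $\Lambda_1$ of $M$ has rotation class $\tau$, and it has a representation by Fact \ref{fact}. The handles add at most $n-1$ lengths. Hence
\[
d(\Lambda_1)\le3(n+1)+18+6+(n-1)=4n+26.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
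Connected sum with the sphere $G$ preserves the underlying manifold and changes the rotation class by a fixed element of $\pi_n(U)$. So we can choose $\tau$ in Proposition \ref{prop:fewlengths} such that $\Lambda_1\#G$ has the rotation class of $\Lambda$.

If $n$ is even, then $\sigma(\Lambda_1\#G)=\frac12\chi(\Lambda)=\sigma(\Lambda)$. If $n$ is odd, the two Lagrangian projections are regularly homotopic, so their numbers of double points agree modulo $2$. The last part of Proposition \ref{prop:fewlengths} then lets us arrange that $\sigma(\Lambda_1\#G)=\sigma(\Lambda)$.

Thus $\Lambda_1\#G$ has the same classical invariants as $\Lambda$, and by Fact \ref{fact} it has a representation. Theorem \ref{thm:cancel} provides an isotopic Legendrian $\Lambda'$ with the required number of chords, with $C=C_0+26$.
\end{proof}

\section{Limitations of the argument}

The assumption $n\ge3$ is used to make the two-dimensional rectangle $R$ disjoint from the Lagrangian projection. We obtain no result for knots or surfaces. We have worked over $\Z_2$, and we have not examined the signs needed for other coefficients.

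The term $4n$ comes from the count of lengths in Proposition \ref{prop:fewlengths}. We do not claim that this rate of growth, or the constant $C$, is optimal. On the other hand, the equality $|\MQ(\Lambda')|=|\tb(\Lambda)|$ cannot be expected for positive $\sigma$. It would force all the chords to be even, so the differential would vanish and \eqref{eq:arnold} would hold.

\end{document}
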